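\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}

\title{Exact random covers of metric trees: a short proof by shifted cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In their work on graph burning, Norin and Turcotte conjectured that a finite metric tree of length $L\ge2r$ has a random cover by balls whose radii sum to at most $L$ and whose expected radius measure is at most $L/r$ times the uniform distribution on $[0,r]$. Wu and Lu [arXiv:2608.18967] proved this by building a fractional cover through an infinite recursion and rounding it with the theory of balanced matrices.

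We give a short, self-contained proof in which the random cover is written down explicitly. We cut all root-to-leaf paths at the depths of one random arithmetic progression and turn each piece into a ball. An explicit law for the step of the progression gives the uniform bound. The construction uses two random numbers and needs no rounding or compactness argument.
\end{abstract}

\section{Introduction}

Graph burning models a contagion that advances one edge per round and gains one new source in each round. The burning number $b(G)$ of a graph $G$ is the smallest $k$ for which $k$ balls, of radii $0,1,\ldots,k-1$, can cover all vertices of $G$. Bonato, Janssen, and Roshanbin~\cite{BJR} computed it for paths and proposed that no connected graph burns more slowly.

\begin{conjecture}[Burning Number Conjecture~\cite{BJR}]\label{conj:burning}
Every connected $n$-vertex graph $G$ satisfies $b(G)\le\lceil\sqrt n\rceil$.
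\end{conjecture}

Bounds of the form $c\sqrt n+O(1)$ were obtained by Bessy et al.~\cite{Bessy} with $c=\sqrt{12/7}$, by Land and Lu~\cite{LandLu} with $c=\sqrt{3/2}$, and by Bastide et al.~\cite{Bastide} with $c=\sqrt{4/3}$. Norin and Turcotte~\cite{NT} reached $(1+o(1))\sqrt n$ by studying random covers of metric trees.

We use their terminology. Let $T$ be a finite metric tree of total length $|T|$. A \emph{cover} of $T$ is a tuple $(r_1,\ldots,r_m)$ of nonnegative numbers such that $T$ is a union of $m$ closed balls with these radii. The cover is \emph{$\ell$-good} when $\sum_ir_i\le|T|+\ell$. We write $\C(T)$ for the set of covers and $\C(T,\ell)$ for the set of $\ell$-good ones, with the Borel structure inherited from $\bigsqcup_m\R^m$. The \emph{expected radius measure} $E_\nu$ of a probability measure $\nu$ on $\C(T)$ assigns to a Borel set $A$ the expected number of indices $i$ with $r_i\in A$. Finally, $U[a,b]$ is the uniform distribution on $[a,b]$, and $\delta_t$ is the unit mass at $t$.

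The key step of Norin and Turcotte~\cite[Theorem~4.1]{NT} produces, for $|T|\ge24r/\varepsilon$, a probability measure $\nu$ on $\C(T,r)$ with $E_\nu\le(1+\varepsilon)(|T|/r)U[0,r]$. They conjectured an error-free version~\cite[Conjecture~6.1]{NT}, which Wu and Lu recently established.

\begin{theorem}[Wu--Lu, Theorem~1.3~\cite{WuLu}]\label{thm:main}
For every $r>0$ and every finite metric tree $T$ of length $L\ge2r$, some probability measure $\nu$ on $\C(T,0)$ satisfies $E_\nu\le(L/r)U[0,r]$.
\end{theorem}

The proof in~\cite{WuLu} is the only earlier one known to us. It starts from the two-ball lemma and the optimal splits of Norin and Turcotte. An induction on the number of leaves, with an infinite recursion inside each step, then gives a fractional cover. This is rounded by means of Tamir's balancedness theorem, the ideality of balanced matrices, and Prokhorov's theorem.

We give a direct proof that uses none of these tools. It has three steps. First, we root $T$ at an end of a diameter and cut every root-to-leaf path at the depths in $\theta+2t\Z$. Each piece determines a ball, and a piece whose midpoint lies on a longer path can be discarded. When $\theta$ is uniform, the remaining radii, some of them enlarged, have expected radius measure at most a combination of $U[0,t]$ and $\delta_t$ with first moment $L/2$. Second, we choose $t$ at random so that these combinations average to $(L/r)U[0,r]$. Third, we delete the smallest radii until the cover is $0$-good.

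Several ingredients have precedents. Averaging over a shifted family of cuts is the shifting technique of Hochbaum and Maass~\cite{HM} and Baker~\cite{Baker}. In graph burning, Devroye, Eide, and Pra{\l}at~\cite{DEP} cover trees by equal balls centered in one residue class of depths. Our partition of $T$ is the usual long-path decomposition; see Bender and Farach-Colton~\cite{BFC}. Filling the budget with covers at smaller scales is an idea of Norin and Turcotte~\cite[proof of Theorem~4.1]{NT}, and Lemma~\ref{lem:scale} is a continuous version of it. The third step and the treatment of trees of diameter less than $2r$ follow Wu and Lu~\cite[Section~2.1 and Theorem~5.4]{WuLu}. What is new is the cover in Proposition~\ref{prop:fixed} and the explicit law of its scale, which together replace both the recursion and the rounding. Every lemma that we use is proved below.

The argument concerns Theorem~\ref{thm:main}. It does not reprove the duality theorem of~\cite{WuLu} for arbitrary radius budgets, and it does not settle Conjecture~\ref{conj:burning}.

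Section~\ref{sec:prelim} sets up the long paths and the trimming step. Section~\ref{sec:main} constructs the random cover and proves Theorem~\ref{thm:main}.

\section{Preliminaries and trimming}\label{sec:prelim}
\subsection{Metric-tree notation and long paths}

A \emph{finite metric tree} arises from a finite tree by replacing each edge with a closed interval of positive length. We write $T[x,y]$ for the arc from $x$ to $y$, $d(x,y)$ for its length, and $B(v,s)$ for the closed ball with center $v$ and radius $s$. Unless stated otherwise, $T$ has length $L>0$ and diameter $D$, and $\rho=D/2$. Thus $\rho\le L/2$.

\begin{definition}\label{def:paths}
Root $T$ at an end $o$ of a longest arc. The \emph{depth} of $x$ is $d(o,x)$, and $y$ is \emph{below} $x$ if $y\ne x$ and $x\in T[o,y]$. List the leaves other than $o$ as $z_1,\ldots,z_k$ so that their depths satisfy $D=D_1\ge D_2\ge\cdots\ge D_k$. Put
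\[
 Q_i=T[o,z_i],\qquad P_i=Q_i\setminus(Q_1\cup\cdots\cup Q_{i-1}).
\]
For $i\ge2$, let $h_i>0$ be the length of $P_i$. Then $P_i$ consists of the points of $Q_i$ of depth greater than $D_i-h_i$. We count $P_1=Q_1$ as two halves and set $h_0=h_1=\rho$.
\end{definition}

The sets $P_1,\ldots,P_k$ partition $T$, so
\begin{equation}\label{eq:length}
 h_0+h_1+\cdots+h_k=L.
\end{equation}
The choice of the root has two standard consequences.

\begin{lemma}\label{lem:half}
For $2\le i\le k$, we have $h_i\le D_i/2\le\rho$. Moreover, $T=B(c,\rho)$, where $c$ is the midpoint of $Q_1$.
\end{lemma}

\begin{proof}
Let $x\in T$ have depth $q$, and let $p$ be the length of $T[o,x]\cap Q_1$. Then $(q-p)+(D-p)=d(x,z_1)\le D$, so $p\ge q/2$. For $x=z_i$ this gives $h_i\le D_i-p\le D_i/2$. For every $x$ it gives
\[
 d(x,c)=q-p+|p-\rho|=\max\{q-\rho,\ \rho+q-2p\}\le\rho.\qedhere
\]
\end{proof}

\subsection{Trimming}

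The next lemma is the metric form of a lemma of Land and Lu~\cite{LandLu}. It and its corollary appear in Wu and Lu~\cite[Section~2.1]{WuLu}. We prove it by pruning at a deepest leaf, as in~\cite{Bessy}.

\begin{lemma}[After Land--Lu~\cite{LandLu} and Wu--Lu~\cite{WuLu}]\label{lem:greedy}
If $r_1\ge\cdots\ge r_m\ge0$ and a finite metric tree $T$ satisfies $|T|\le r_1+\sum_{i=1}^mr_i$, then $(r_1,\ldots,r_m)$ is a cover of $T$.
\end{lemma}

\begin{proof}
We use induction on $m$, and we may assume that $T$ is not a point. If $D\le2r_1$, the first ball suffices by Lemma~\ref{lem:half}. This includes the case $m=1$. Otherwise $m\ge2$ and $D>r_m$. Let $v$ be the point of $Q_1$ at depth $D-r_m$. No depth exceeds $D$, so $B(v,r_m)$ contains all points below $v$. Deleting these points leaves a subtree of length at most $|T|-r_m$, and $(r_1,\ldots,r_{m-1})$ covers it by induction.
\end{proof}

\begin{corollary}[Wu--Lu~\cite{WuLu}]\label{cor:trim}
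Let $\nu'$ be a probability measure on $\C(T)$ under which all radii are almost surely at most $L$. Then some probability measure $\nu$ on $\C(T,0)$ satisfies $E_\nu\le E_{\nu'}$.
\end{corollary}

\begin{proof}
Sort the sampled radii as $r_1\ge\cdots\ge r_m$, and let $j\ge1$ be the largest index with $r_1+\cdots+r_j\le L$. If $j<m$, then $r_1+\sum_{i\le j}r_i\ge\sum_{i\le j+1}r_i>L$, and Lemma~\ref{lem:greedy} applies. Hence $(r_1,\ldots,r_j)$ is a $0$-good cover whether or not $j=m$. It is a Borel function of the sample and is obtained by deleting radii, so we may take $\nu$ to be its law.
\end{proof}

\section{Shifted cuts and the proof of the main theorem}\label{sec:main}
\subsection{The cover at a fixed scale}

\begin{definition}\label{def:pieces}
Fix a \emph{scale} $t\in(0,\rho]$ and a \emph{shift} $\theta\in[0,2t)$. Cut each path $Q_i$ at those of its interior points whose depth lies in $\theta+2t\Z$. The resulting closed arcs are the \emph{pieces} of $Q_i$. The \emph{radius} of a piece $J$ is $|J|/2$, and $B_J$ is the ball of $T$ with this radius centered at the midpoint of $J$. A piece of $Q_i$ is \emph{kept} if its midpoint lies in $P_i$.
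\end{definition}

\begin{lemma}\label{lem:cover}
The balls $B_J$ of the kept pieces cover $T$.
\end{lemma}

\begin{proof}
Since $J\subseteq B_J$, the balls of all pieces cover $T$. Let $J$ be a piece of $Q_i$ that is not kept. Its midpoint $v$ lies on $Q_j$ for some $j<i$. The paths $Q_i$ and $Q_j$ agree from $o$ to $v$, so the upper end of $J$ is also the upper end of a piece $J'$ of $Q_j$. Both paths are cut at the same depths and $D_j\ge D_i$, so $|J'|\ge|J|$. The midpoint $v'$ of $J'$ therefore satisfies
\[
 d(v,v')=|J'|/2-|J|/2,
\]
and the triangle inequality gives $B_J\subseteq B_{J'}$. By induction on $i$, the ball of every piece lies in the ball of a kept piece.
\end{proof}

We now make the shift random. Write $x_+=\max\{x,0\}$, and put
\[
 \alpha(t)=\sum_{i=0}^k\min\{h_i,t\},\qquad
 \beta(t)=\sum_{i=0}^k(h_i-t)_+,\qquad
 \mu_t=\frac{\alpha(t)}{t}\,U[0,t]+\frac{\beta(t)}{2t}\,\delta_t.
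\]
By \eqref{eq:length}, we have $\alpha(t)+\beta(t)=L$.

\begin{proposition}\label{prop:fixed}
For every $t\in(0,\rho]$, there is a probability measure $\nu_t$ on $\C(T)$ with $E_{\nu_t}\le\mu_t$.
\end{proposition}

\begin{proof}
Call a piece of $Q_i$ \emph{initial} if it contains $o$, \emph{final} if it contains $z_i$ but not $o$, and \emph{inner} otherwise. Put $g_i=\min\{h_i,t\}$. Choose $\theta$ uniformly in $[0,2t)$ and list the radii of the kept pieces, ordered by $i$ and then by depth. For each $i\ge2$ such that $Q_i$ has a kept final piece, multiply the radius of that piece by $t/g_i\ge1$. The resulting tuple is a cover by Lemma~\ref{lem:cover}. Let $\nu_t$ be its law.

To bound $E_{\nu_t}$, we ignore the null event that $\theta+2t\Z$ contains one of $0,D_1,\ldots,D_k$. Before enlargement, a final piece of $Q_i$ has radius
\[
 s_i=\tfrac12\bigl((D_i-\theta)\bmod 2t\bigr),
\]
and the random variable $s_i$ is uniform on $[0,t)$. An inner piece has radius $t$, and the depth of its midpoint lies in $(\theta+t+2t\Z)\cap[t,D_i-t]$. An interval of length $x$ contains on average $x/(2t)$ points of $\theta+t+2t\Z$.

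Consider first $Q_1$. It is cut at least once, because $0<\theta<2t\le D$. Its initial and final pieces have radii $\theta/2$ and $s_1$, each with law $U[0,t]$. The midpoints of its inner pieces have depths in $[t,D-t]$. Hence $Q_1$ contributes to $E_{\nu_t}$ at most
\begin{equation}\label{eq:first}
 2U[0,t]+\frac{D-2t}{2t}\,\delta_t
 =\sum_{i=0}^1\left(\frac{g_i}{t}\,U[0,t]+\frac{(h_i-t)_+}{2t}\,\delta_t\right).
\end{equation}

Now let $i\ge2$. The midpoint of the initial piece of $Q_i$ has depth at most $D_i/2$, and $D_i/2\le D_i-h_i$ by Lemma~\ref{lem:half}. So this piece is not kept. The midpoints of the kept inner pieces have depths in $(D_i-h_i,D_i-t]$, so there are on average at most $(h_i-t)_+/(2t)$ of them. A final piece is kept only if $s_i<h_i$, that is, only if $s_i<g_i$. The event $s_i<g_i$ has probability $g_i/t$, and conditionally on it the enlarged radius $ts_i/g_i$ has law $U[0,t]$. Hence $Q_i$ contributes at most
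\begin{equation}\label{eq:other}
 \frac{g_i}{t}\,U[0,t]+\frac{(h_i-t)_+}{2t}\,\delta_t.
\end{equation}
The sum of \eqref{eq:first} and the measures \eqref{eq:other} for $2\le i\le k$ is $\mu_t$.
\end{proof}

The tuple just constructed is a Borel function of $(t,\theta)$: the pieces and the rule for keeping them are determined by linear inequalities, and the radii are given by explicit formulas. We may therefore choose the scale at random too. By Tonelli's theorem, the resulting expected radius measure is the corresponding average of the measures $E_{\nu_t}$.

\subsection{The random scale}

\begin{lemma}\label{lem:scale}
If $0<r<\rho$, then there is a probability density $f$ on $(0,r]$ such that
\[
 \int_0^r\mu_t\,f(t)\,dt=\frac Lr\,U[0,r].
\]
\end{lemma}

\begin{proof}
On $(0,r]$, the function $\beta$ is continuous and satisfies $0<2(\rho-r)\le\beta\le L$. Define
\[
 F(t)=\exp\left(-\int_t^r\frac{2L}{u\,\beta(u)}\,du\right),\qquad
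 f(t)=F'(t)=\frac{2LF(t)}{t\,\beta(t)}>0.
\]
We have $F(r)=1$, and $\beta\le L$ gives $F(t)\le(t/r)^2$, which tends to $0$ as $t\to0$. Thus $f$ is a probability density on $(0,r]$. The function $G(t)=LF(t)/t^2$ satisfies
\[
 G(t)=\frac{\beta(t)f(t)}{2t},\qquad
 G'(t)=\frac{Lf(t)}{t^2}-\frac{2LF(t)}{t^3}
 =\frac{(L-\beta(t))f(t)}{t^2}=\frac{\alpha(t)f(t)}{t^2}.
\]
At a point $s\in(0,r]$, the terms $\delta_t$ of the mixture contribute density $\beta(s)f(s)/(2s)$, and the terms $U[0,t]$ contribute density $\int_s^r\alpha(t)f(t)t^{-2}\,dt$. The total density is
\[
 G(s)+\int_s^rG'(t)\,dt=G(r)=\frac{L}{r^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $r$ and $\rho$ are at most $L/2$, so
\begin{equation}\label{eq:range}
 r+\rho\le L.
\end{equation}
It suffices to find a probability measure $\nu'$ on $\C(T)$ with $E_{\nu'}\le(L/r)U[0,r]$. Its radii are then almost surely at most $r\le L$, and Corollary~\ref{cor:trim} gives $\nu$.

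\medskip
\noindent\textit{Case 1. $r<\rho$.}
Choose $t$ with the density $f$ of Lemma~\ref{lem:scale}, and then sample from $\nu_t$. By Proposition~\ref{prop:fixed}, the law $\nu'$ of this cover satisfies $E_{\nu'}\le\int_0^r\mu_tf(t)\,dt=(L/r)U[0,r]$.

\medskip
\noindent\textit{Case 2. $r\ge\rho$.}
By Lemma~\ref{lem:half}, every $h_i$ is at most $\rho$. Hence $\beta(\rho)=0$ and $\mu_\rho=(L/\rho)U[0,\rho]$. If $r=\rho$, take $\nu'=\nu_\rho$. If $r>\rho$, sample from $\nu_\rho$ with probability $\rho^2/r^2$. With the remaining probability take a single radius, uniform on $[\rho,r]$; this is a cover by Lemma~\ref{lem:half}. The expected radius measure of the mixture has density at most $(\rho^2/r^2)(L/\rho^2)=L/r^2$ on $[0,\rho]$. On $(\rho,r]$ its density is
\[
 \frac{1-\rho^2/r^2}{r-\rho}=\frac{r+\rho}{r^2}\le\frac{L}{r^2}
\]
by \eqref{eq:range}.
\end{proof}

\begin{remark}
The hypothesis $L\ge2r$ was used only through \eqref{eq:range}. The same proof therefore works for all $0<r\le L-D/2$, which is the diameter-dependent extension of Wu and Lu~\cite[Theorem~5.4]{WuLu}.
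\end{remark}

\section*{Declaration on the use of AI}

This note, including its proofs, was produced by an AI system.

\end{document}
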